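\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\F{{\mathbb F}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cH{{\mathcal H}}
\def\cM{{\mathcal M}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\cV{{\mathcal V}}
\def\cX{{\mathcal X}}

\begin{document}

\title[Graphs of Markoff Triples]{On the Connectivity of Graphs of Markoff Triples: an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof that the graph of Markoff triples modulo $p$ is connected for all large primes $p$. This contains the bound of S.~V.~Konyagin, S.~V.~Makarychev, I.~E.~Shparlinski and I.~V.~Vyugin (2017) on the number of nodes outside the largest component. A variance computation replaces both the Weil bound and the construction of a ``giant component''. The only estimate we quote is the divisor bound.
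\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

For a prime $p$, let $\cM_p$ be the set of solutions $(x,y,z)\in\F_p^3$, other than $(0,0,0)$, to the \emph{Markoff equation}
\begin{equation}
\label{eq:Markoff}
x^2+y^2+z^2=3xyz.
\end{equation}
This set is preserved by permutations of the coordinates, by the involution
$$
\cR_1:(x,y,z)\mapsto(3yz-x,y,z),
$$
and by its analogues $\cR_2$, $\cR_3$. Joining each triple to its images under these maps gives a graph $\cX_p$ on $\cM_p$. We write $\cC_p$ for the set of nodes of a largest connected component.

Over the positive integers the corresponding graph is connected, as Markoff~\cite{Mar} showed. Baragar~\cite{Bar} conjectured that $\cX_p$ is connected too. Bourgain, Gamburd and Sarnak~\cite{BGS1,BGS2} proved that
\begin{equation}
\label{eq:BGS}
\#(\cM_p\setminus\cC_p)\le p^{o(1)},\qquad p\to\infty.
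\end{equation}
Taking~\eqref{eq:BGS} as an input, Konyagin, Makarychev, Shparlinski and Vyugin~\cite[Theorem~1.2]{KMSV} obtained
\begin{equation}
\label{eq:KMSV}
\#(\cM_p\setminus\cC_p)\le\exp\left((\log p)^{2/3+o(1)}\right),\qquad p\to\infty.
\end{equation}
They also showed~\cite[Theorem~1.3]{KMSV} that, for an absolute constant $c>0$, every component $\cC$ satisfies
\begin{equation}
\label{eq:KMSV2}
\#\cC\ge c(\log p)^{7/9}.
\end{equation}

Later Chen~\cite{Chen} proved that $p\mid\#\cC$, and Martin~\cite{Martin} found a very short proof of this fact. Together with~\eqref{eq:BGS}, it gives $\cC_p=\cM_p$ for all large $p$; see~\cite{EFLMT,Jiang} for explicit thresholds. A recent preprint of Jabara~\cite{Jab}, which is partly computer assisted, treats every $p\ge5$.

As far as we know, all proofs of~\eqref{eq:KMSV}, or of a stronger statement, pass through the following three steps from~\cite[Sections~3 and~4]{BGS2}. Here the order of a coordinate is as defined in Section~\ref{sec:orders}.
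\begin{itemize}
\item The triples with a coordinate of maximal order (the ``cage'') are joined to each other.
\item Each triple with a coordinate of order at least $p^{1/2+\varepsilon}$ is joined to the cage (the ``endgame'').
\item Smaller orders are treated through bounds for equations in subgroups, such as that of Corvaja and Zannier~\cite{CoZa} (the ``middle game'').
\end{itemize}
The first two steps apply the Weil bound to families of curves of growing degree. They require proofs of absolute irreducibility, bounds on the genus, and a sieve for elements of maximal order; see~\cite[Section~3]{Jab} for a recent account. Our aim is to show that both steps can be omitted, and that one elementary case of the bound used in the third is enough.

\subsection{Main results}

We prove the following from first principles.

\begin{theorem}
\label{thm:main}
For every sufficiently large prime $p$ we have $\cC_p=\cM_p$.
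\end{theorem}

\begin{cor}
\label{cor:KMSV}
The bounds~\eqref{eq:KMSV} and~\eqref{eq:KMSV2} hold.
\end{cor}

These statements are known, and our contribution is the proof. Instead of following one triple into the cage, we look at a whole component at once. If there are two components, then the coordinates of one of them omit $p^{1+o(1)}$ elements of $\F_p$. By the Chebyshev inequality, few binary recurrence sequences of a given long period avoid so large a set, whereas the component supplies many sequences with a common period. Hence this period is short. We believe that this substitute for the cage and the endgame is new.

The other ingredients come from earlier work, and we prove each of them in full. They are the parametrisation of orbits from~\cite{BGS2}, the argument of Martin~\cite{Martin}, and Stepanov's method in the form of Heath-Brown and Konyagin~\cite{HBK}. From~\cite{KMSV} we take the idea of selecting many coordinates of the same order and showing that their orbits overlap little. The threshold in Theorem~\ref{thm:main} is effective, but we do not try to make it small.

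\section{Preliminaries}

\subsection{Notation}

The notations $F\ll G$ and $G\gg F$ mean that $|F|\le cG$ with an absolute constant $c$. We write $\tau(n)$ for the number of positive divisors of $n$ and $\varphi(n)$ for the Euler function. We use that
\begin{equation}
\label{eq:tau}
\tau(n)=n^{o(1)}\quad(n\to\infty)\qquad\text{and}\qquad\varphi(n)\ge n/\tau(n).
\end{equation}
The first bound is~\cite[Theorem~315]{HW}, and the second follows from $n=\sum_{d\mid n}\varphi(d)\le\tau(n)\varphi(n)$.

From now on $p\ge5$. Multiplying all coordinates by $3$, we replace~\eqref{eq:Markoff} with
\begin{equation}
\label{eq:M}
x^2+y^2+z^2=xyz,
\end{equation}
so that $\cR_1(x,y,z)=(yz-x,y,z)$. For a component $\cC$, let $\cS(\cC)\subseteq\F_p$ be the set of all coordinates of its triples. As $\cC$ is closed under permutations, each element of $\cS(\cC)$ occurs as a first coordinate.

\subsection{Sizes of connected components}

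The next result is due to Chen~\cite{Chen}, and the proof is that of Martin~\cite{Martin}.

\begin{lemma}
\label{lem:size}
Every component $\cC$ satisfies $p\mid\#\cC$. In particular, $\#\cS(\cC)\ge(p/2)^{1/2}$.
\end{lemma}

\begin{proof}
Define $w_1:\cM_p\to\F_p$ by $w_1(x,y,z)=x/(yz)$ if $yz\ne0$ and $w_1(x,y,z)=1/2$ otherwise. Define $w_2$ and $w_3$ symmetrically. Then
$$
w_1+w_2+w_3=1\qquad\text{and}\qquad w_i+w_i\circ\cR_i=1,\quad i=1,2,3.
$$
Indeed, for $xyz\ne0$ the first identity is~\eqref{eq:M} divided by $xyz$. Otherwise exactly one coordinate vanishes, and the three values are $0$, $1/2$, $1/2$. The second identity is immediate from the formula for $\cR_i$.

Since $\cR_i$ permutes $\cC$, the second identity gives $2\sum_{P\in\cC}w_i(P)=\#\cC$ in $\F_p$. Summing over $i$, we get $2\#\cC=3\#\cC$ in $\F_p$, so $p\mid\#\cC$. Finally, $x$ and $y$ leave at most two choices for $z$, so $p\le\#\cC\le2(\#\cS(\cC))^2$.
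\end{proof}

\subsection{Orders of coordinates and their orbits}
\label{sec:orders}

Each $x\in\F_p\setminus\{0,\pm2\}$ can be written as $x=\xi+\xi^{-1}$ with $\xi\in\F_{p^2}^*\setminus\{\pm1\}$, and $\xi$ is unique up to inversion. The \emph{order} $t(x)$ of $x$ is the multiplicative order of $\xi$. For $t\mid p^2-1$, let $\cH_t$ be the subgroup of $\F_{p^2}^*$ of order $t$.

The following description comes from~\cite[Section~2]{BGS2}.

\begin{lemma}
\label{lem:orbit}
Let $\cC$ be a component and let $x\in\cS(\cC)\setminus\{0,\pm2\}$. Then there are $a,b\in\F_{p^2}^*$ with $ab=x^2/(x^2-4)$ such that
$$
au+bu^{-1}\in\cS(\cC)\qquad\text{for all }u\in\cH_{t(x)}.
$$
If $t(x)=p-1$, then $\cC$ is the only component with $x\in\cS(\cC)$.
\end{lemma}

\begin{proof}
Since $\xi\ne\xi^{-1}$, for each triple $(x,y,z)\in\cM_p$ there is a unique pair $a,b\in\F_p(\xi)$ with
$$
y=a+b,\qquad z=a\xi+b\xi^{-1}.
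$$
By~\eqref{eq:M},
$$
x^2=-(z-\xi y)(z-\xi^{-1}y)=ab(\xi-\xi^{-1})^2=ab(x^2-4).
$$
The map $(x,y,z)\mapsto(x,z,xz-y)$ is $\cR_2$ followed by a transposition, so it preserves $\cC$. It replaces $(a,b)$ with $(a\xi,b\xi^{-1})$. Iterating it from a triple of $\cC$ and reading off the second coordinate, we obtain the first claim.

If $t(x)=p-1$, then $\xi$ generates $\F_p^*$. The pairs $(a,b)$ then lie in $\F_p^*\times\F_p^*$ and all have the same product, so the iteration visits all of them. Thus $\cC$ contains every triple with first coordinate $x$.
\end{proof}

\begin{lemma}
\label{lem:omit}
If $p\ge7$ and $\cX_p$ is not connected, then some component $\cC$ satisfies
$$
p-\#\cS(\cC)\ge\varphi(p-1)/4.
$$
\end{lemma}

\begin{proof}
The primitive roots $\xi\in\F_p^*$ give $\varphi(p-1)/2$ values $x=\xi+\xi^{-1}$. None of them is $0$ or $\pm2$, because $\xi^4\ne1$. By Lemma~\ref{lem:orbit}, no such value occurs in two components. Hence, of any two components, one omits at least half of these values.
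\end{proof}

\subsection{Binary recurrences with values in a given set}

The next lemma takes the place of the Weil bound. Its proof is the standard variance argument for pairwise independent events, as in the two-point sampling of Chor and Goldreich~\cite{ChGo}.

\begin{lemma}
\label{lem:var}
Let $t=t(x)$ for some $x\in\F_p\setminus\{0,\pm2\}$, and let $\cS\subseteq\F_p$ have $M<p$ elements. The number of pairs $(a,b)\in\F_{p^2}\times\F_{p^2}$ such that $au+bu^{-1}\in\cS$ for all $u\in\cH_t$ is at most
$$
\frac{2p^2M}{t(p-M)}.
$$
\end{lemma}

\begin{proof}
Write $x=\xi+\xi^{-1}$ and $L_u(a,b)=au+bu^{-1}$. For $u\ne\pm v$ the forms $L_u$ and $L_v$ are linearly independent over $\F_{p^2}$, since their determinant is $u/v-v/u$. Hence the set $\cV$ of pairs at which both $L_1$ and $L_\xi$ take values in $\F_p$ has exactly $p^2$ elements. It contains all the pairs to be counted. The recurrence
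$$
L_{\xi^{k+2}}=xL_{\xi^{k+1}}-L_{\xi^k}
$$
shows that every $L_u$ with $u\in\cH_t$ maps $\cV$ to $\F_p$. So for $u,v\in\cH_t$ with $u\ne\pm v$, the map $(L_u,L_v):\cV\to\F_p\times\F_p$ is injective, and therefore bijective.

Choose a point of $\cV$ uniformly at random. By the above, each event $L_u\notin\cS$ has probability $\delta=1-M/p$, and the events for $u$ and $v$ are independent when $u\ne\pm v$. Fix $n\ge t/2$ elements $u\in\cH_t$ with distinct squares, and let $\nu$ be the number of them for which $L_u\notin\cS$. Then $\nu$ has mean $n\delta$ and variance $n\delta(1-\delta)$. The Chebyshev inequality gives
$$
\Pr(\nu=0)\le\frac{1-\delta}{n\delta}\le\frac{2M}{t(p-M)}.
$$
Since $\nu=0$ at every pair to be counted, the lemma follows.
\end{proof}

\subsection{An equation in a multiplicative subgroup}

Up to the constant, the last lemma is a special case of~\cite[Corollary~2]{CoZa}. Because both variables lie in the same subgroup, it reduces to a question about one fractional linear map, to which the argument of Heath-Brown and Konyagin~\cite{HBK} applies directly. Stepanov's method is applied to such equations in~\cite[Appendix]{BGS2}, and the parameter $u/v$ also appears in the rational quotient of Tang, described in~\cite[Section~4]{Jab}.

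\begin{lemma}
\label{lem:Step}
Let $t\mid p^2-1$ with $t\le p^{3/4}$, and let $a,b,c,d\in\F_{p^2}^*$ with $ab\ne cd$. Then
$$
\#\{(u,v)\in\cH_t\times\cH_t:\ au+bu^{-1}=cv+dv^{-1}\}\le12t^{2/3}.
$$
\end{lemma}

\begin{proof}
Put $\alpha=b/d$ and $\beta=c/a$, which are distinct and nonzero, and let
$$
f(X)=\frac{dX-b}{aX-c},\qquad\cE=\{h\in\cH_t\setminus\{\alpha,\beta\}:\ f(h)\in\cH_t\}.
$$
For a solution $(u,v)$, set $h=u/v$ and $w=uv$. Multiplying the equation by $u$ gives $(ah-c)w=dh-b$. The two sides cannot both vanish, as $\alpha\ne\beta$. So neither does, $w=f(h)$ and $h\in\cE$. Since $u^2=hf(h)$, each $h$ comes from at most two solutions. It is thus enough to show that $\#\cE\le6t^{2/3}$.

\smallskip
\emph{The auxiliary function.} Let $B=\lfloor t^{1/3}\rfloor$ and $D=B^2$, so that
\begin{equation}
\label{eq:BD}
BD\le t\qquad\text{and}\qquad Bt\le p.
\end{equation}
Consider
$$
\Phi=\sum_{0\le i<B}\ \sum_{0\le j<2B}P_{ij}(X)X^{ti}f(X)^{tj},
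$$
where the polynomials $P_{ij}\in\F_{p^2}[X]$ have degree less than $D$. They have $2D^2$ coefficients in total. The derivation $\partial=X(X-\alpha)(X-\beta)\frac{d}{dX}$ satisfies
$$
\partial\left(PX^{ti}f^{tj}\right)=\bigl(\partial P+ti(X-\alpha)(X-\beta)P+tj(\alpha-\beta)XP\bigr)X^{ti}f^{tj}.
$$
Hence $\partial^n\Phi=\sum_{i,j}P_{ijn}X^{ti}f^{tj}$, where $P_{ijn}$ is a polynomial of degree less than $D+2n$ which depends linearly on $P_{ij}$. The identities
$$
\sum_{i,j}P_{ijn}=0,\qquad 0\le n<D,
$$
amount to at most $\sum_{n=0}^{D-1}(D+2n)=2D^2-D$ homogeneous linear equations. We fix a solution in which the $P_{ij}$ are not all zero. As $h^t=f(h)^t=1$ for $h\in\cE$, we then have
\begin{equation}
\label{eq:vanish}
(\partial^n\Phi)(h)=0,\qquad h\in\cE,\quad0\le n<D.
\end{equation}

\smallskip
\emph{Nonvanishing.} Write $\Phi=\sum_jQ_jf^{tj}$ with $Q_j=\sum_iP_{ij}X^{ti}$. Since $D\le t$, some $Q_j$ is nonzero. Let $Q$ be the first such polynomial. By~\eqref{eq:BD},
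$$
Q=\sum_{s=1}^r\gamma_sX^{e_s},\qquad\gamma_s\ne0,\quad1\le r\le t,\quad0\le e_1<\dots<e_r<p.
$$
Suppose that $\Phi=0$. Then $(X-\alpha)^t$ divides $Q$, because $f(\alpha)=0$. Applying $(X\frac{d}{dX})^n$ to $Q$ and evaluating at $\alpha$, we get
$$
\sum_{s=1}^r\gamma_s\alpha^{e_s}e_s^n=0,\qquad0\le n<r.
$$
This is impossible, since the $e_s$ are distinct modulo $p$ and so their Vandermonde matrix is invertible. Thus $\Phi\ne0$.

\smallskip
\emph{Counting zeros.} At a point other than $0,\alpha,\beta$, the derivation $\partial$ lowers the order of a zero by exactly one, provided that this order is less than $p$. As $D\le p$, it follows from~\eqref{eq:vanish} that $\Phi$ vanishes to order at least $D$ at each $h\in\cE$. On the other hand, $(aX-c)^{(2B-1)t}\Phi$ is a nonzero polynomial of degree less than $3Bt$. Therefore $\#\cE\le3Bt/D=3t/B\le6t^{2/3}$.
\end{proof}

\section{Proofs of main results}

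\subsection{Proof of Theorem~\ref{thm:main}}

We argue by contradiction, in three steps.
\begin{itemize}
\item In a component which omits many values, we select many coordinates of one order $t$.
\item Their orbits avoid the omitted values, which forces $t\le p^{3/4}$.
\item For such $t$ the orbits overlap too little to fit into the set of coordinates.
\end{itemize}

Suppose that $p$ is large and $\cX_p$ is not connected. Put $\tau=\tau(p^2-1)$, so that $\tau=p^{o(1)}$. Let $\cC$ be a component as in Lemma~\ref{lem:omit}, and write $\cS=\cS(\cC)$ and $M=\#\cS$. By Lemmas~\ref{lem:size} and~\ref{lem:omit} and by~\eqref{eq:tau},
\begin{equation}
\label{eq:Mbounds}
M\gg p^{1/2}\qquad\text{and}\qquad p-M\gg p/\tau.
\end{equation}

Every order divides $p^2-1$, so at least $(M-3)/\tau$ elements of $\cS\setminus\{0,\pm2\}$ have the same order $t$. We keep at least half of them, say $x_1,\dots,x_m$, with distinct squares. Each $x_i$ equals $\xi+\xi^{-1}$ for some $\xi\in\cH_t$, and hence
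\begin{equation}
\label{eq:tm}
t\ge m\gg M/\tau.
\end{equation}
Lemma~\ref{lem:orbit} provides $a_i,b_i\in\F_{p^2}^*$ such that
\begin{equation}
\label{eq:inS}
a_iu+b_iu^{-1}\in\cS,\qquad1\le i\le m,\quad u\in\cH_t.
\end{equation}
The products $a_ib_i=1+4/(x_i^2-4)$ are distinct.

It follows that the $mt$ pairs $(a_iv,b_iv^{-1})$, with $1\le i\le m$ and $v\in\cH_t$, are distinct. By~\eqref{eq:inS}, all of them are counted in Lemma~\ref{lem:var}. Hence $mt\le2p^2M/(t(p-M))$, and~\eqref{eq:Mbounds} and~\eqref{eq:tm} give
$$
t^2\le\frac{2M}{m}\cdot\frac{p^2}{p-M}\ll\tau^2p.
$$
In particular, $t\le p^{3/4}$ once $p$ is large enough.

Now let $N$ be the number of solutions to
$$
a_iu+b_iu^{-1}=a_jv+b_jv^{-1},\qquad1\le i,j\le m,\quad u,v\in\cH_t.
$$
The $mt$ expressions in~\eqref{eq:inS} take at most $M$ values, so $N\ge(mt)^2/M$ by the Cauchy inequality. For $i=j$, each $u$ allows at most two values of $v$. For $i\ne j$, we apply Lemma~\ref{lem:Step}. Thus
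$$
\frac{(mt)^2}{M}\le N\le2mt+12m^2t^{2/3}.
$$
Dividing by $(mt)^2$ and using~\eqref{eq:tm}, we obtain
$$
\frac1M\le\frac2{mt}+\frac{12}{t^{4/3}}\le\frac{14}{m^{4/3}}\ll\left(\frac{\tau}{M}\right)^{4/3}.
$$
Therefore $M\ll\tau^4=p^{o(1)}$, which contradicts~\eqref{eq:Mbounds} for large $p$. \qed

\subsection{Proof of Corollary~\ref{cor:KMSV}}

By Theorem~\ref{thm:main}, the left hand side of~\eqref{eq:KMSV} is zero for all large $p$. By Lemma~\ref{lem:size}, every component has at least $p$ nodes when $p\ge5$. This gives~\eqref{eq:KMSV2}, with $c$ chosen small enough to cover $p=2$ and $p=3$. \qed

\end{document}
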